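\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbN{\mathbb{N}}
\def\bbZ{\mathbb{Z}}
\def\bbT{\mathbb{T}}
\def\bbG{\mathbb{G}}
\def\Hom{\mathrm{Hom}}
\def\Map{\mathrm{Map}}
\def\Fun{\mathrm{Fun}}
\def\Ad{\mathrm{Ad}}
\def\hol{\mathrm{hol}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\cc{\mathrm{c}}
\def\ext{\mathrm{ext}}
\def\g{\mathfrak{g}}
\def\DD{\mathsf{D}}
\def\II{\mathsf{I}}
\def\Man{\mathsf{Man}}
\def\AAA{\mathfrak{A}}
\def\BB{\mathfrak{B}}
\def\GG{\mathfrak{G}}
\def\SSS{\mathfrak{S}}
\def\WW{\mathfrak{W}}
\def\YY{\mathfrak{Y}}
\def\cA{\mathcal{A}}
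\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\def\sk{\vspace{2mm}}

\title{Homotopy colimits and global observables\\ in non-Abelian gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the local-to-global construction of Benini, Schenkel and Szabo from the circle group to an arbitrary Lie group, and from group characters to all smooth observables. On every manifold, the homotopy colimit of the complete cosimplicial algebras of local observables is the algebra of all smooth functions on the groupoid of principal bundles with connection, and its spectrum is that groupoid. The resulting functor is a homotopy cosheaf, where the weak equivalences are the cosimplicial homotopy equivalences. We also settle the version of the problem in which quasi-isomorphisms are inverted. For a structure group with finitely many components, a homotopy cosheaf which separates gauge classes then exists if and only if the group is connected, simply connected and nilpotent.
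\end{abstract}

\paragraph*{Keywords:} non-Abelian gauge theory, global observables, cosimplicial algebras, homotopy colimits, Wilson loops
\paragraph*{MSC 2020:} 70S15, 81T13, 18N40, 46E25

\tableofcontents

\section{Introduction and summary}

On a contractible manifold $U$, the fields of a gauge theory with structure group $G$ form a groupoid $\GG(U)$. Its objects are the potentials $A\in\Omega^1(U,\g)$ and its morphisms are the gauge transformations $g\in C^\infty(U,G)$. Functions on the nerve of this groupoid form a cosimplicial algebra $\BB(U)$ of local observables. Benini, Schenkel and Szabo \cite{BSS15} proposed to obtain the theory on a general manifold $M$ from these data by setting
\begin{equation}\label{eqn:extension}
\GG^\ext(M):=\holim_{U\in\DD(M)}\GG(U)~,\qquad \BB^\ext(M):=\hocolim_{U\in\DD(M)}\BB(U)~,
\end{equation}
where $\DD(M)$ is the poset of contractible open subsets of $M$. They also asked that observables should form a \emph{homotopy cosheaf}. This means that for every open cover $\{M_i\}$ of $M$, with intersections $M_{i_0\cdots i_n}$, the canonical morphism
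\begin{equation}\label{eqn:cosheaf}
\hocolim_{[n]\in\Delta^{\mathrm{op}}}\ \coprod_{i_0,\dots,i_n}\BB^\ext(M_{i_0\cdots i_n})\longrightarrow\BB^\ext(M)
\end{equation}
is a weak equivalence.
\sk

The main result of \cite{BSS15} concerns $G=\bbT=U(1)$, with a chain complex of smooth group characters in place of the algebra $\BB(U)$. It says that the homotopy limit is the Deligne complex, and that the homotopy colimit extends the local observables and separates the global configurations. On the level of cohomology, Abelian character duality is known in all degrees \cite{HLZ,BBSS}. For non-Abelian groups the configuration side is well understood \cite{BSS18,BS19}. On the side of observables, derived local-to-global extensions of dg-algebras were developed in \cite{BSW}. It was later stressed in \cite{BPSW} that the quasi-isomorphism type of a function algebra can forget the structure group, which led those authors to replace algebras by linear categories and to study gauging by finite groups. To our knowledge, for non-Abelian Lie groups of positive dimension the algebra $\BB^\ext(M)$ has not been computed and \eqref{eqn:cosheaf} has not been established.
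\sk

In this paper we do both. We take $\BB(U)$ to consist of \emph{all} smooth functions on the nerve $N\GG(U)$. For every Lie group $G$ and every manifold $M$, with no compactness or finiteness assumption, we prove the following.
\begin{itemize}
\item[(1)] There is a natural isomorphism $\BB^\ext(M)\cong C^\infty(N\GG^\ext(M))$, and the continuous characters of $\BB^\ext(M)$ are exactly the points of $N\GG^\ext(M)$ (Theorem \ref{theo:main}).
\item[(2)] The functor $\BB^\ext$ extends $\BB$ and is a homotopy cosheaf (Theorem \ref{theo:cosheaf}).
\end{itemize}
Statement (1) says more than that observables separate configurations. Every smooth global observable arises from local ones, and the glued algebra has no spurious points. For groups with finitely many components we also prove two classification results.
\begin{itemize}
\item[(3)] The gauge invariant observables $H^0(\BB^\ext(M))$ separate gauge classes on all $M$ if and only if $\g$ has an $\Ad(G)$-invariant scalar product (Theorem \ref{theo:separation}).
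\item[(4)] If homotopy colimits are derived with respect to quasi-isomorphisms of algebras, then some homotopy cosheaf of observables separates gauge classes if and only if $G$ is connected, simply connected and nilpotent (Theorem \ref{theo:qis}).
\end{itemize}

Two conventions enter (1)--(3). Our algebras are complete topological algebras of functions, and colimits are formed in that category. Our homotopy colimits are given by the Bousfield-Kan formula, and our weak equivalences are the cosimplicial homotopy equivalences, which this formula preserves. They form a smaller class than the quasi-isomorphisms of algebras suggested in the introduction of \cite{BSS15}. By (4), a smaller class is needed for every non-trivial compact group, including $\bbT$, whichever function algebras one chooses. This does not conflict with the results of \cite{BSS15}, where quasi-isomorphisms are applied to complexes of characters, whose homology retains the dual group $\bbZ$. As in that paper, we treat neither field equations nor quantization.
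\sk

The analytic core of (1) is Theorem \ref{theo:wilson}, which approximates any smooth function of a framed connection, together with its derivatives, by functions of finitely many holonomies. It is classical that holonomies determine a connection, see e.g.\ \cite{Barrett}. Separation by Wilson loops and approximation of continuous functions are studied in \cite{AI,AL,Sengupta,Levy}. Smooth approximation does not follow from these results, and Nachbin's theorem \cite{Nachbin} does not apply to arbitrary smooth families of connections, as these need not be embedded. Result (4) is motivated by To\"en's theorem that pointed connected affine stacks have unipotent homotopy groups \cite{Toen}.
\sk

The paper is organized as follows. Section \ref{sec:local} introduces the local configurations and observables. In Section \ref{sec:conf} we describe the homotopy limit and prove the approximation theorem. In Section \ref{sec:obs} we compute the homotopy colimit and prove (1)--(3). Section \ref{sec:qis} contains the proof of (4), along with a purely algebraic version of (2) for linear algebraic groups. Appendix \ref{app:smooth} supplies the facts about smooth functions that we use, and Appendix \ref{app:hocolim} those about homotopy limits and colimits.

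\section{\label{sec:local}Local gauge field configurations and observables}

Manifolds are Hausdorff, second countable and without boundary. We fix $m\geq1$ and write $\Man$ for the category of $m$-dimensional manifolds and open embeddings. No orientations are needed. We fix a Lie group $G$ with Lie algebra $\g$, unit $e$ and identity component $G_0$. Unless stated otherwise, algebras are real, commutative and unital.

\subsection{Smooth algebras}

We describe spaces of fields as diffeological spaces, see \cite{IZ}. A \emph{plot} of such a space $X$ will mean a smooth map $p:S\to X$, where $S$ is a finite disjoint union of manifolds of arbitrary dimensions. Products and subsets carry the induced diffeologies. A family of maps or forms on a manifold is a plot if it is jointly smooth. The algebra $C^\infty(X)$ of smooth real functions is topologized by the seminorms
\begin{equation}
f\longmapsto\Vert f\circ p\Vert_{C^r(K)}~,
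\end{equation}
for all plots $p:S\to X$, compact sets $K\subseteq S$ and $r\geq 0$. It is complete, and pull-backs along smooth maps are continuous.
\sk

A \emph{smooth algebra} is a topological algebra isomorphic to a closed subalgebra of some $C^\infty(X)$. Morphisms are continuous homomorphisms. The \emph{spectrum} $\Spec B$ is the set of morphisms $B\to\bbR$, with the morphisms $B\to C^\infty(S)$ as its plots. We call $X$ \emph{reflexive} if the evaluation map $X\to\Spec C^\infty(X)$ is a diffeomorphism. Smooth algebras have all small colimits, see Lemma \ref{lem:colim}.
\sk

Let $R\subseteq C^\infty(Y)$ be a closed subalgebra. A smooth map $u:Y\to X$ is \emph{$R$-regular} if $u^\ast C^\infty(X)\subseteq R$. Its composite with any smooth map $X\to X'$ is then $R$-regular too. A family of smooth maps $v_i:X\to X_i$ \emph{generates} $X$ if the algebras $v_i^\ast C^\infty(X_i)$ generate a dense subalgebra of $C^\infty(X)$. In that case a smooth map $u$ is $R$-regular as soon as all $v_i\circ u$ are. For example, a closed submanifold of $\bbR^d$ is generated by the coordinates, because polynomials are dense in $C^\infty(\bbR^d)$. In particular, a smooth function of finitely many elements of $R$ lies in $R$.

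\begin{propo}\label{propo:tools}
Let $R\subseteq C^\infty(Y)$ be a closed subalgebra.
\begin{itemize}
\item[(a)] The two projections generate any product $X\times X'$.
\item[(b)] Evaluations at points generate the space of sections of any vector bundle over a manifold.
\item[(c)] For any family of contractible manifolds $U_i$, the evaluations $h\mapsto h_i(y)\in G$ generate $\prod_iC^\infty(U_i,G)$.
\item[(d)] Let $Q,Q'$ be manifolds and $u:Y\times Q\to Q'$ a smooth map such that $u(-,y)$ is $R$-regular for all $y\in Q$. Then the derivative $Y\to TQ'$ of $u$ along any vector in $TQ$ is $R$-regular.
\item[(e)] Suppose that $R$ separates the points of $Y$. For any plot $p:S\to Y$, compact $K\subseteq S$ and $x\notin p(K)$, there is a non-negative $\chi\in R$ with $\chi(x)>1$ which vanishes on $p(K)$.
\item[(f)] For contractible $U$, the spaces $C^\infty(U,G)^{\times n}\times\Omega^1(U,\g)$ are reflexive.
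\end{itemize}
\end{propo}
The proof is given in Appendix \ref{app:smooth}.

\subsection{Groupoids and cosimplicial algebras}

Gauge transformations act on potentials by $g\cdot A=\Ad_gA-\dd g\,g^{-1}$. For a path $\gamma$ from $y$ to $z$, let $\hol_\gamma(A)\in G$ be the final value of the solution of $\dot w\,w^{-1}=-A(\dot\gamma)$ with initial value $e$. It depends smoothly on $A$ and $\gamma$, and $\hol_\gamma(g\cdot A)=g(z)\,\hol_\gamma(A)\,g(y)^{-1}$. For contractible $U$ we set
\begin{equation}
\GG(U):=C^\infty(U,G)\ltimes\Omega^1(U,\g)~,\qquad
\BB(U)^n:=C^\infty\big(C^\infty(U,G)^{\times n}\times\Omega^1(U,\g)\big)~.
\end{equation}
Thus $\BB(U)=C^\infty(N\GG(U))$ is a cosimplicial smooth algebra, covariant in $U$.
\sk

We call a cosimplicial smooth algebra $B$ a \emph{Hopf algebroid} if, for every smooth algebra $R$, the simplicial set $\Hom(B,R)$ is the nerve of a groupoid. We denote this groupoid by $B[R]$. A morphism $B\to B'$ of Hopf algebroids is a \emph{weak equivalence} if $B'[R]\to B[R]$ is an equivalence for all $R$. By Lemma \ref{lem:yoneda} the weak equivalences are the cosimplicial homotopy equivalences, so they induce isomorphisms in cohomology.
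\sk

Let us compute $\BB(U)[R]$ for $R\subseteq C^\infty(Y)$. For any manifold $V$, let $\cG_R(V)$ and $\cA_R(V)$ be the sets of smooth maps from $Y$ to $C^\infty(V,G)$ and to $\Omega^1(V,\g)$ whose value at each point of $V$ is $R$-regular. These are sheaves in $V$. By Proposition \ref{propo:tools}(a) and (d), $\cG_R$ is a sheaf of groups acting on $\cA_R$. If $X$ is reflexive, then morphisms $C^\infty(X)\to R$ are the same as $R$-regular maps $Y\to X$. Parts (a), (b), (c) and (f) therefore show that $\BB(U)$ is a Hopf algebroid, with
\begin{equation}\label{eqn:Rpoints}
\BB(U)[R]=\cG_R(U)\ltimes\cA_R(U)~.
\end{equation}

\section{\label{sec:conf}Homotopy limits and global gauge field configurations}

In this section we fix an object $M$ of $\Man$. We first recall the description of $\GG^\ext(M)$ by bundles and then study its smooth functions. The letters $U,V,W$ denote elements of $\DD(M)$.

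\subsection{Homotopy limit of canonical diagrams}

By the formula in Appendix \ref{app:hocolim}, the homotopy limit in \eqref{eqn:extension} is the action groupoid
\begin{equation}
\GG^\ext(M)=\cH\ltimes\cX~,\qquad\cH:=\prod_UC^\infty(U,G)~.
\end{equation}
Here $\cX\subseteq\prod_U\Omega^1(U,\g)\times\prod_{U\subseteq V}C^\infty(U,G)$ consists of the families $x=(A_U,g_{(U\subseteq V)})$ with
\begin{equation}\label{eqn:gluing}
A_V\vert_U=g_{(U\subseteq V)}\cdot A_U~,\qquad g_{(V\subseteq W)}\vert_U\ g_{(U\subseteq V)}=g_{(U\subseteq W)}~,
\end{equation}
and the action is $h\cdot x=(h_U\cdot A_U,\,h_V\vert_U\,g_{(U\subseteq V)}\,h_U^{-1})$.
\sk

The gluing argument of \cite[Section 3.3]{BSS15} does not need commutativity. By \eqref{eqn:gluing}, the maps $g_{(W\subseteq V)}\,g_{(W\subseteq U)}^{-1}$, for $W\subseteq U\cap V$, are compatible with restriction. They glue to maps $g_{VU}:U\cap V\to G$ with $g_{WV}\,g_{VU}=g_{WU}$ and $A_V=g_{VU}\cdot A_U$. Hence $x$ defines a principal $G$-bundle $P_x$ with a connection $\omega_x$ and sections $s^x_U$ over all $U$, such that
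\begin{equation}
s_U^x=s_V^x\,g_{VU}~,\qquad A_U=(s_U^x)^\ast\omega_x~.
\end{equation}
The action of $h$ replaces $s_U^x$ by $s_U^x\,h_U^{-1}$. Every bundle has a section over every $U$. So $\GG^\ext(M)$ is equivalent to the groupoid of all principal $G$-bundles with connection on $M$. Its isomorphism classes are called \emph{gauge classes}.

\subsection{Wilson lines and framed configurations}

Let $\gamma$ be a piecewise smooth path from $y\in U$ to $z\in V$. Parallel transport along $\gamma$ sends $s^x_U(y)$ to $s^x_V(z)\,w^\gamma_{VU}(x)$, which defines the \emph{Wilson line} $w_{VU}^\gamma:\cX\to G$. If we cut $\gamma$ into pieces $\gamma_j$ running in $U_j$ from $y_{j-1}$ to $y_j$, then
\begin{equation}\label{eqn:wilson}
w^\gamma_{VU}=g_{VU_n}(y_n)\ \hol_{\gamma_n}(A_{U_n})\ g_{U_nU_{n-1}}(y_{n-1})\cdots\hol_{\gamma_1}(A_{U_1})\ g_{U_1U}(y_0)~.
\end{equation}
This expression is jointly smooth in $x$ and in the parameters of any smooth family of paths.
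\sk

In each component $c$ of $M$ choose a base point $o_c$ and a coordinate ball $U_c\ni o_c$. We call the points $s^x_{U_c}(o_c)\in P_x$ the \emph{frames} of $x$. For a loop $\gamma$ at $o_c$ we call $w^\gamma:=w^\gamma_{U_cU_c}$ a \emph{Wilson loop}; no trace is taken. For each $U$ in the component $c$, a smooth contraction of $U$ provides a smooth family of paths $\gamma_{U,y}$ from $o_c$ to $y\in U$. We fix such families, with $\gamma_{U_c,o_c}$ constant, and define smooth maps
\begin{equation}
k:\cX\to\cH~,\quad k(x)_U(y):=w_{UU_c}^{\gamma_{U,y}}(x)~,\qquad\quad
\epsilon:\cH\to G^{\pi_0M}~,\quad\epsilon(h)_c:=h_{U_c}(o_c)~.
\end{equation}
Regard $G^{\pi_0M}$ as the subgroup of $\cH$ given by locally constant maps on $M$. Then
\begin{equation}\label{eqn:kequivariance}
k(h\cdot x)=h\,k(x)\,\epsilon(h)^{-1}~,\qquad\epsilon(k(x))=e~.
\end{equation}
The space of \emph{framed configurations} is $\cF:=\{x\in\cX:k(x)=e\}$. By \eqref{eqn:kequivariance}, the map $\varpi(x):=k(x)^{-1}\cdot x$ is a smooth retraction $\cX\to\cF$, and it satisfies $\varpi(h\cdot x)=\epsilon(h)\cdot\varpi(x)$ and $w^\gamma\circ\varpi=w^\gamma$. Thus the inclusion
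\begin{equation}\label{eqn:framed}
G^{\pi_0M}\ltimes\cF\longrightarrow\GG^\ext(M)
\end{equation}
has the smooth quasi-inverse $(\epsilon,\varpi)$, with smooth natural isomorphism $k$.
\sk

We shall need to parametrize $\cF$ by linear spaces. Given $x_0\in\cF$, write $(P,\omega_0,s^0)$ for its bundle, connection and sections. Let $E:=\Omega^1(M,\mathrm{ad}\,P)$, which is a Fr\'echet space, and define the smooth map
\begin{equation}\label{eqn:q}
q:E\longrightarrow\cF~,\qquad q(a):=\varpi(P,\omega_0+a,s^0)~.
\end{equation}
If $x\in\cF$ is isomorphic to $(P,\omega_0+a)$ by an isomorphism preserving the frames, then $x=q(a)$. Indeed, such an isomorphism is given by some $h\in\cH$ with $\epsilon(h)=e$.

\begin{lem}\label{lem:lift}
Let $p:S\to\cF$ be a plot with $p(t_0)=x_0$. For $t$ near $t_0$ there is a smooth family of frame preserving isomorphisms $P\cong P_{p(t)}$ which is the identity at $t_0$. Consequently $p=q\circ a$ near $t_0$, for a plot $a$ of $E$ with $a(t_0)=0$.
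\end{lem}
\begin{proof}
We may assume that $S$ is a ball centred at $t_0$. The transition functions of the $p(t)$ define a principal bundle over $S\times M$. Using a partition of unity, choose a connection on it for which the frames are parallel along each $S\times\{o_c\}$. Parallel transport along the rays in $S$ gives the isomorphisms. Define $\omega_0+a(t)$ to be the pull-back of $\omega_{p(t)}$.
\end{proof}

\subsection{Approximation by Wilson loops}

The space $\cX$ is cut out of a product by infinitely many non-linear equations. In general the coordinates of an ambient space do not generate such a subspace. For instance, on the cusp $\{(t^2,t^3)\}\subseteq\bbR^2$ the function $t$ is smooth by a theorem of Joris \cite{Joris}, but it is not a $C^1$-limit of polynomials in $t^2$ and $t^3$. We shall show that nothing of this kind happens for gauge fields.

\begin{theo}\label{theo:wilson}
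The Wilson loops $w^\gamma:\cF\to G$ generate $\cF$.
\end{theo}
\begin{proof}
Let $R\subseteq C^\infty(\cF)$ be the closed subalgebra which they generate, and let $f\in C^\infty(\cF)$. We have to show that $f\in R$.
\sk

\emph{Step 1: Point values are regular.} On $\cF$ we have $k=e$. So the Wilson line of a path $\gamma$ from $y\in U$ to $z\in V$ equals the Wilson loop of $\gamma_{V,z}^{-1}\,\gamma\,\gamma_{U,y}$, and it is $R$-regular. Constant paths give the values $g_{VU}(y)$. Differentiating the holonomy of a path in $U$ with respect to its end point gives the values of $A_U$. By Proposition \ref{propo:tools}(d), the values of the $A_U$ and the $1$-jets of the $g_{VU}$ at any point are therefore $R$-regular. In particular $R$ separates the points of $\cF$.
\sk

\emph{Step 2: Reduction to a compact set.} In Steps 2--4 we fix $x_0\in\cF$ and put $\tilde f:=f\circ q$, with $q$ as in \eqref{eqn:q}. We use the familiar fact that a smooth functional locally has compact support, cf.\ \cite{BDLR}. The derivative $\dd\tilde f:E\times E\to\bbR$ is continuous, so it is bounded on $O\times O$ for some convex neighbourhood $O$ of $0$. There is a compact set $L\subseteq M$ such that $O$ contains every form $b$ vanishing near $L$. These forms constitute a linear subspace, so $\dd\tilde f(a)b=0$ for all $a\in O$ and all such $b$. Hence
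\begin{equation}\label{eqn:support}
\tilde f(a)=\tilde f(a')\qquad\text{whenever $a,a'\in O$ agree near $L$}~.
\end{equation}

\emph{Step 3: A regular gauge fixing near $L$.} Choose coordinate balls $U_1,\dots,U_n$, functions $\beta_j\in C^\infty_\cc(U_j,[0,1])$ and open sets $Q_j\subseteq\{\beta_j=1\}$ whose union $Q$ contains $L$. We arrange that any $U_j$ which contains a base point $o_c$ equals $U_c$. Write $g_{ij}(x)$ for the transition function $g_{U_iU_j}$ of $x$.

For $x\in\cF$, let $\phi_j:P\vert_{U_j}\to P_x\vert_{U_j}$ be the isomorphism sending $s^0_{U_j}$ to $s^x_{U_j}$. In the trivialization $s^0_{U_j}$, the automorphism $\phi_i^{-1}\phi_j$ is given by $g_{ij}(x_0)^{-1}g_{ij}(x)$. We patch the $\phi_j$ to isomorphisms $\psi_j$ over $Q_1\cup\dots\cup Q_j$ by setting $\psi_j:=\phi_j$ on $Q_j$ and
\begin{equation}\label{eqn:patch}
\psi_j:=\psi_{j-1}\circ\exp\big(\beta_j\,\log(\psi_{j-1}^{-1}\phi_j)\big)\qquad\text{on }Q_1\cup\dots\cup Q_{j-1}~.
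\end{equation}
Here $\exp$ is the fibrewise exponential map of $\mathrm{ad}\,P$ and $\log$ is its inverse near the identity section. The second factor is the identity outside $\supp\beta_j$. The two prescriptions agree on the overlap, since $\beta_j=1$ on $Q_j$.

Suppose that $g_{ij}(x)$ is uniformly close to $g_{ij}(x_0)$ on each compact set $K_{ij}:=\supp\beta_i\cap\supp\beta_j$. By induction on $j$, each $\psi_j^{-1}\phi_l$ is then uniformly close to the identity on $(Q_1\cup\dots\cup Q_j)\cap\supp\beta_l$. Fix a closed embedding of manifolds $G\subseteq\bbR^d$. We conclude that there is $\delta>0$ such that all logarithms in \eqref{eqn:patch} are defined whenever $\vert g_{ij}(x)-g_{ij}(x_0)\vert<2\delta$ on all $K_{ij}$. In that case we put $\psi^x:=\psi_n:P\vert_Q\to P_x\vert_Q$. This isomorphism preserves the frames over the base points in $Q$, by our choice of the $U_j$.

Choose $\theta_{ij}\in C_\cc^\infty(U_i\cap U_j)$ equal to $1$ on $K_{ij}$, and consider the sum of squared Sobolev norms
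\begin{equation}
\nu(x):=\sum_{i,j}\big\Vert\theta_{ij}\,\big(g_{ij}(x)-g_{ij}(x_0)\big)\big\Vert^2_{H^m}~.
\end{equation}
It lies in $R$ by Step 1 and Proposition \ref{propo:tools}(b). By the Sobolev inequality there is a bump function $\theta$, equal to $1$ near $0$, such that $\nu(x)\in\supp\theta$ implies $\vert g_{ij}(x)-g_{ij}(x_0)\vert<\delta$ on all $K_{ij}$. Choose $\beta\in C^\infty_\cc(Q)$ equal to $1$ near $L$, and define the smooth map
\begin{equation}
\sigma:\cF\longrightarrow E~,\qquad\sigma(x):=\theta(\nu(x))\ \beta\,\big((\psi^x)^\ast\omega_x-\omega_0\big)~,
\end{equation}
which is understood to be zero if $\nu(x)\notin\supp\theta$.

Let $y\in Q_i$. By \eqref{eqn:patch}, the value of $(\psi^x)^\ast\omega_x$ at $y$ is a smooth function of the value of $A_{U_i}$ at $y$ and of the $1$-jets at $y$ of those $g_{ij}(x)$ with $y\in K_{ij}$. This function is defined on the region where the values of these $g_{ij}(x)$ are within $2\delta$ of those for $x_0$. We only use it where they are within $\delta$, so we may cut it off to a globally defined smooth function. By Step 1, $x\mapsto\sigma(x)(y)$ is $R$-regular. For $y\notin Q$ it is zero. By Proposition \ref{propo:tools}(b) the map $\sigma$ is $R$-regular, and so
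\begin{equation}
f_{x_0}:=\tilde f\circ\sigma\in R~.
\end{equation}

\emph{Step 4: For every plot $p$ we have $f\circ p=f_{x_0}\circ p$ near $p^{-1}(x_0)$.} Let $p(t_0)=x_0$. Use Lemma \ref{lem:lift} to identify $(P_{p(t)},\omega_{p(t)})$ with $(P,\omega_0+a(t))$. Then $\psi^{p(t)}$ is a smooth family of frame preserving automorphisms of $P\vert_Q$, equal to the identity at $t_0$. For $t$ near $t_0$, the formula $u_t:=\exp(\beta\log\psi^{p(t)})$ defines frame preserving automorphisms of all of $P$, which agree with $\psi^{p(t)}$ near $L$. Put
\begin{equation}
a'(t):=u_t^\ast(\omega_0+a(t))-\omega_0~.
\end{equation}
Then $q(a'(t))=p(t)$. For $t$ near $t_0$ we have $\theta(\nu(p(t)))=1$, so $a'(t)$ and $\sigma(p(t))$ agree near $L$. Both forms tend to $0$ as $t\to t_0$, so they lie in $O$. Now \eqref{eqn:support} gives $f(p(t))=\tilde f(a'(t))=f_{x_0}(p(t))$.
\sk

\emph{Step 5: Patching.} Let $p:S\to\cF$ be a plot, $K\subseteq S$ compact and $K'$ a compact neighbourhood of $K$. For $x\in p(K')$, Step 4 gives $f_x\in R$ and an open set $S_x\supseteq p^{-1}(x)$ on which $f\circ p=f_x\circ p$. Proposition \ref{propo:tools}(e) gives a non-negative $\chi_x\in R$ with $\chi_x(x)>1$ which vanishes on $p(K'\setminus S_x)$. Thus $\chi_xf=\chi_xf_x$ on $p(K')$. By compactness, some finite sum $\chi=\sum\chi_x$ exceeds $1$ on $p(K')$. Choose $\tau\in C^\infty(\bbR)$ with $\tau(t)=1/t$ for $t\geq1$. Then $\tau(\chi)\sum\chi_xf_x$ lies in $R$ and agrees with $f$ on $p(K')$. So $f$ has distance zero from $R$ in every seminorm. Since $R$ is closed, $f\in R$.
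\end{proof}

\section{\label{sec:obs}Homotopy colimits and global gauge field observables}

We define the Hopf algebroid $\BB^\ext(M)$ by \eqref{eqn:extension}, using the homotopy colimit of Appendix \ref{app:hocolim}. It is characterized by
\begin{equation}\label{eqn:extpoints}
\BB^\ext(M)[R]=\holim_{U\in\DD(M)}\BB(U)[R]~,
\end{equation}
for all smooth algebras $R$. An open embedding $M\to M'$ maps $\DD(M)$ into $\DD(M')$, so $\BB^\ext$ is a covariant functor on $\Man$.

\subsection{Homotopy colimit of canonical diagrams}

Taking $R=\bbR$ in \eqref{eqn:Rpoints} and \eqref{eqn:extpoints} gives a natural pairing $\BB^\ext(M)^n\times N_n\GG^\ext(M)\to\bbR$. We shall show that this pairing identifies each side with the dual of the other.

\begin{theo}\label{theo:main}
For every Lie group $G$ and every object $M$ of $\Man$, the pairing induces natural isomorphisms
\begin{equation}
\BB^\ext(M)\cong C^\infty\big(N\GG^\ext(M)\big)~,\qquad N\GG^\ext(M)\cong\Spec\BB^\ext(M)
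\end{equation}
of cosimplicial smooth algebras and of simplicial diffeological spaces, respectively.
\end{theo}
\begin{proof}
The algebra $\BB^\ext(M)^n$ is a colimit of algebras $\BB(U)^l$. By Proposition \ref{propo:tools}(f) their spectra are the spaces $N_l\GG(U)$. The corresponding limit of these spaces is $N_n\GG^\ext(M)=\cH^{\times n}\times\cX$. Lemma \ref{lem:colim} now gives the second isomorphism. It also identifies $\BB^\ext(M)^n$ with the closed subalgebra of $C^\infty(\cH^{\times n}\times\cX)$ generated by the local observables. These include all smooth functions of a single component $h_U$, $A_U$ or $g_{(U\subseteq V)}$.

Let $R:=\BB^\ext(M)^0\subseteq C^\infty(\cX)$. All Wilson lines are $R$-regular, by \eqref{eqn:wilson}. Hence $k:\cX\to\cH$ is $R$-regular by Proposition \ref{propo:tools}(c). Since $w^\gamma\circ\varpi=w^\gamma$, the map $\varpi:\cX\to\cF$ is $R$-regular by Theorem \ref{theo:wilson}. By Proposition \ref{propo:tools}(a), so is $(k,\varpi):\cX\to\cH\times\cF$. As $x=k(x)\cdot\varpi(x)$, the identity of $\cX$ is $R$-regular. This means that $R=C^\infty(\cX)$. The case $n>0$ follows from Proposition \ref{propo:tools}(a) and (c).
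\end{proof}

For $G=\bbT$ and oriented $M$, the groups $\cX$ and $\cH$ are the two components of the complex $\mathfrak{C}^\ext(M)$ of \cite{BSS15}. The complex of observables $\mathfrak{O}^\ext(M)$ of that paper acts on them by products of the characters
\begin{equation}\label{eqn:characters}
\exp\int A_U\wedge\varphi~,\qquad\exp\int\log(g_{(U\subset V)})\,\chi~,\qquad\exp\int\log(h_U)\,\chi~,
\end{equation}
where $\varphi\in\Omega_\cc^{m-1}(U)$ and $\chi\in\Omega^m_\cc(U)$ has integer integral. Their separation property can now be strengthened as follows.

\begin{cor}
For $G=\bbT$, the characters given by $\mathfrak{O}^\ext(M)$ span dense subspaces of $C^\infty(\cX)\otimes\bbC$ and $C^\infty(\cH)\otimes\bbC$.
\end{cor}
\begin{proof}
The closed spans are subalgebras stable under complex conjugation. Differentiating \eqref{eqn:characters} in $\varphi$ at $0$ gives the functions $\int A_U\wedge\varphi$. Letting $\varphi$ and $\chi$ run through approximate identities gives the point values of $A_U$, $g_{(U\subset V)}$ and $h_U$. These generate $\cX$ and $\cH$, by Proposition \ref{propo:tools} and Theorem \ref{theo:main}.
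\end{proof}

\subsection{Functor extension and homotopy cosheaf property}

For contractible $M$ the inclusions $U\subseteq M$ define a natural morphism $\zeta_M:\BB^\ext(M)\to\BB(M)$.

\begin{theo}\label{theo:cosheaf}
Let $G$ be any Lie group. Then $\zeta_M$ is a weak equivalence for every contractible $M$. The morphism \eqref{eqn:cosheaf} is a weak equivalence for every open cover of every object $M$ of $\Man$.
\end{theo}
\begin{proof}
If $M$ is contractible, then it is the terminal object of $\DD(M)$. Evaluation at $M$ is then a quasi-inverse of the functor $\BB(M)[R]\to\holim_U\BB(U)[R]$. This proves the first claim.

For the second claim fix $R\subseteq C^\infty(Y)$. For open $V\subseteq M$, let $\SSS(V)$ be the groupoid of pairs $(\mathcal{T},\alpha)$, where $\mathcal{T}$ is a right $\cG_R$-torsor on $V$ and $\alpha:\mathcal{T}\to\cA_R$ is a sheaf map with $\alpha(sg)=g^{-1}\cdot\alpha(s)$. Sheaves and their maps glue, so $\SSS$ is a stack on $M$. By \eqref{eqn:Rpoints}, the trivial torsor defines fully faithful functors $\BB(U)[R]\to\SSS(U)$, natural in $U\in\DD(M)$.

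We claim that these functors are essentially surjective. Given $(\mathcal{T},\alpha)$ on $U$, choose sections $s_i$ over an open cover $\{V_i\}$ of $U$. Write $s_j=s_i\,g_{ij}$ and $A_i=\alpha(s_i)$. For each point of $Y$, these data describe a principal $G$-bundle with connection on $U$. Choose a smooth family of paths in $U$ from a fixed point $y_0\in V_0$ to $y\in U$. Let $k_i:Y\times V_i\to G$ be their Wilson lines with respect to the sections $s_0$ and $s_i$. By \eqref{eqn:wilson} the map $k_i$ is smooth, and $k_i(-,y)$ is a finite product of values of the $g_{jl}$ and holonomies of the $A_j$. These holonomies are $R$-regular by Proposition \ref{propo:tools}(b), so $k_i\in\cG_R(V_i)$. Since $k_i=g_{ij}\,k_j$, the sections $s_i\,k_i$ glue to a global section of $\mathcal{T}$. This proves the claim.

Together with Lemma \ref{lem:basis} we obtain equivalences
\begin{equation}
\BB^\ext(V)[R]=\holim_{U\in\DD(V)}\BB(U)[R]\ \stackrel{\sim}{\longrightarrow}\ \holim_{U\in\DD(V)}\SSS(U)\ \stackrel{\sim}{\longleftarrow}\ \SSS(V)~,
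\end{equation}
natural in $V$. So $V\mapsto\BB^\ext(V)[R]$ is a stack, that is, a homotopy sheaf. This says exactly that \eqref{eqn:cosheaf} induces an equivalence on $R$-points.
\end{proof}

The two properties in Theorem \ref{theo:cosheaf} characterize $\BB^\ext$ up to natural weak equivalence. Indeed, Lemma \ref{lem:basis} shows that any homotopy cosheaf of Hopf algebroids is weakly equivalent to the homotopy colimit of its values on $\DD(M)$.

\subsection{Gauge invariant observables}

We now turn to the cohomology of $\BB^\ext(M)$.

\begin{cor}\label{cor:cohomology}
There is an isomorphism of algebras
\begin{equation}
H^0(\BB^\ext(M))\cong\prod_{[P]}C^\infty\big(\mathrm{Con}(P)\big)^{\mathrm{Aut}(P)}~,
\end{equation}
where $[P]$ runs over the isomorphism classes of principal $G$-bundles, $\mathrm{Con}(P)$ is the space of connections and $\mathrm{Aut}(P)$ is the gauge group. If $M$ is connected, then $\BB^\ext(M)$ is weakly equivalent to the algebra $C^\infty(G^{\times\bullet}\times\cF)$ of smooth group cochains. If moreover $G$ is compact, then $H^n(\BB^\ext(M))=0$ for $n>0$, and the conjugation invariant smooth functions of finitely many Wilson loops are dense in $H^0$.
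\end{cor}
\begin{proof}
By Theorem \ref{theo:main}, $H^0$ consists of the functions of gauge classes which are smooth on $\cX$, or equivalently on $\cF$. By Lemma \ref{lem:lift} this means smoothness on every $\mathrm{Con}(P)$. The second statement follows from Theorem \ref{theo:main} and the smooth equivalence \eqref{eqn:framed}. For compact $G$, integration over the first group variable is a contracting homotopy in positive degrees. Averaging over $G$ is a continuous projection $C^\infty(\cF)\to C^\infty(\cF)^G$, so the density statement follows from Theorem \ref{theo:wilson}.
\end{proof}

The full algebra $\BB^\ext(M)$ always determines the groupoid $\GG^\ext(M)$. We next decide when $H^0$ alone distinguishes its isomorphism classes. Separation is classical for compact groups, cf.\ \cite{Sengupta,Levy}, and its failure for $SL(2,\bbC)$ and $SU(1,1)$ is analyzed in \cite{AL}.

\begin{theo}\label{theo:separation}
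Suppose that $G$ has finitely many components. Then $H^0(\BB^\ext(M))$ separates gauge classes for all $M$ in $\Man$ if and only if $\g$ has a positive definite $\Ad(G)$-invariant scalar product.
\end{theo}
\begin{proof}
If there is no such scalar product, then $\Ad(G)$ is unbounded. So there are $g_n\in G$ and $\xi_n\to0$ in $\g$ with $\Ad_{g_n}\xi_n\to\xi\neq0$. After rescaling, $\exp\xi\neq e$. On $M=(\bbR/\bbZ)\times\bbR^{m-1}$ consider the potentials $\eta\,\dd t$, where $\eta\in\g$ and $t$ is the first coordinate. An invariant observable restricts to a continuous $\Ad$-invariant function of $\eta$, so it has the same value at $\xi$ and at $0$. These two potentials are not gauge equivalent, as only one of them has trivial holonomy.
\sk

Conversely, suppose that the scalar product exists. Then $\g$ is the sum of its centre and a compact semisimple ideal. The identity component of the centre of $G_0$ is the product of a torus and a vector group $Z$, where we choose the Lie algebra of $Z$ orthogonal to that of the torus. Then $Z$ is closed and normal in $G$ and central in $G_0$. The quotient $G/Z$ is compact by Weyl's theorem.

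Inequivalent configurations are inequivalent on some component of $M$, so we may assume $M$ connected. Let $x,x'\in\cF$ with $x\notin G\cdot x'$. The Wilson loops of $z\in\cF$ define a homomorphism $\mu_z:\pi_1M\to\pi_0G$, which is locally constant along plots. Thus the $G_0$-stable set $\cF':=\{z:\mu_z=\mu_x\}$ has a smooth indicator function. Choose loops $\gamma_1,\dots,\gamma_r$ whose images exhaust the image of $\mu_x$, and put $w:=(w^{\gamma_1},\dots,w^{\gamma_r}):\cF\to G^r$.

Write $Z=Z_0\oplus Z_1$, where $Z_0$ is the subspace fixed by the image of $\mu_x$. The group $Z_0$ commutes with all Wilson loops of all $z\in\cF'$, so it acts trivially on $\cF'$. For $v\in Z$ and $z\in\cF'$ we have
\begin{equation}\label{eqn:translation}
w(v\cdot z)=\lambda(v)\,w(z)~,\qquad\lambda(v):=\big(v-\mu_x(\gamma_i)\,v\big)_i\in Z^r~,
\end{equation}
and the linear map $\lambda$ is injective on $Z_1$. Choose a non-negative $\phi\in C^\infty_\cc(G^r)$ with $\phi(w(x))>0$. Let $f_0$ be $\phi\circ w$ on $\cF'$ and zero elsewhere. By \eqref{eqn:translation}, for every plot $p$ and compact set $K$ in its domain, the set
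\begin{equation}\label{eqn:bounded}
\big\{v\in Z_1:f_0(v\cdot p(t))\neq0\text{ for some }t\in K\big\}
\end{equation}
is bounded. Apply this to the plot $g\mapsto g\cdot x'$ and a compact set $K$ with $G=ZK$. It follows that the points of $G\cdot x'$ at which $f_0\neq0$ lie in $K'\cdot x'$, for some compact $K'\subseteq G$. Multiplying $f_0$ by a function from Proposition \ref{propo:tools}(e), we obtain $f_1\geq0$ which vanishes on $G\cdot x'$ and has $f_1(x)>0$. Now put
\begin{equation}
f_2(z):=\int_{Z_1}f_1(v\cdot z)\,\dd v~,\qquad f(z):=\int_{G/Z}f_2(g\cdot z)\,\dd g~.
\end{equation}
The function $f_2$ is $Z$-invariant, and it is smooth because \eqref{eqn:bounded} is bounded. So $f$ is well defined, smooth and $G$-invariant, with $f(x)>0=f(x')$.
\end{proof}

\section{\label{sec:qis}Quasi-isomorphisms and nilpotent structure groups}

The Bousfield-Kan formula does not preserve arbitrary quasi-isomorphisms. For $m=1$ and compact $G$, Corollary \ref{cor:cohomology} shows that every $\BB(U)$ is quasi-isomorphic to $\bbR$, whereas $H^0(\BB^\ext(S^1))$ is the algebra of smooth class functions on $G$. One may ask whether a different choice of observables would allow quasi-isomorphisms to be inverted. In this section we answer this question.
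\sk

Let $\mathcal{C}$ be the $\infty$-category obtained by inverting the quasi-isomorphisms of cosimplicial or differential graded algebras. These algebras carry no topology and may be commutative or associative. Limits in $\mathcal{C}$ are computed on underlying complexes, so the cotensor $\bbR^K$ with a simplicial set $K$ is its cochain algebra. By a \emph{system of observables} we mean a functor $\AAA:\Man\to\mathcal{C}$ together with a natural morphism $\AAA(M)\to\bbR^{N\GG^\ext(M)}$ to the algebra of all functions on the nerve. Equivalently, we are given a natural map
\begin{equation}\label{eqn:derivedpairing}
N\GG^\ext(M)\longrightarrow\YY(M):=\Map_{\mathcal{C}}(\AAA(M),\bbR)~.
\end{equation}
The system is \emph{separating} if \eqref{eqn:derivedpairing} is injective on $\pi_0$ for all $M$. This holds in particular if $H^0(\AAA(M))$ separates gauge classes. The system is \emph{local} if it satisfies at least one of the following conditions, with colimits formed in $\mathcal{C}$:
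\begin{itemize}
\item[(L1)] $\AAA(M)$ is the colimit of the $\AAA(U)$ over $\DD(M)$, for all $M$.
\item[(L2)] $\AAA$ satisfies \eqref{eqn:cosheaf} for all open covers, including the empty cover of the empty manifold.
\end{itemize}

\begin{theo}\label{theo:qis}
Let $G$ be a Lie group with finitely many components. If there is a local separating system of observables, then $G$ is connected, simply connected and nilpotent. Conversely, for such $G$ there is a separating system of commutative cosimplicial algebras which satisfies both (L1) and (L2).
\end{theo}

The two directions are proved in the next two subsections. The proof of the first applies unchanged to complex algebras.

\subsection{Flat connections as an obstruction}

Let $BG$ be the classifying space of $G$ regarded as a discrete group. Call a subset $\Gamma\subseteq G$ \emph{negligible} if every $g\in\Gamma$ satisfies an equation
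\begin{equation}\label{eqn:negligible}
g^{r}=[a_1,g_1]^{\pm1}\cdots[a_l,g_l]^{\pm1}~,\qquad\text{with }r\geq1~,\ l\geq0~,\ a_j\in G~,\ g_j\in\Gamma~.
\end{equation}
A torsion element forms a negligible set. The terms of the lower central series of $G_0$ are the integral subgroups belonging to the lower central series of $\g$ \cite[Chapter III, \S9]{Bourbaki}. So this series stabilizes at a subgroup $\Gamma=[G_0,\Gamma]$. This subgroup is negligible, and it is non-trivial unless $G_0$ is nilpotent. Finally, a Lie group with finitely many components is diffeomorphic to the product of a maximal compact subgroup and a Euclidean space \cite[Chapter XV]{Hochschild}. If it is torsion-free, it is therefore contractible. The first half of Theorem \ref{theo:qis} thus follows from the next statement.

\begin{propo}
Let $g$ belong to a negligible set, let $\AAA$ be local, and let $M=S^1\times\bbR^{m-1}$. Then the flat connection with holonomy $g$ and the trivial connection have the same image in $\pi_0\YY(M)$.
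\end{propo}
\begin{proof}
The trivial connection and its constant automorphisms define a map $BG\to N\GG^\ext(M)$. Let $\tau:BG\to\YY(M)$ be its composite with \eqref{eqn:derivedpairing}. We first show that $\tau$ sends the loop $g$ to a null-homotopic loop. The method of adjoining solutions of equations comes from the theory of homological localization \cite{Bousfield,FOS}.

For each element $g'$ of the negligible set, attach a loop $t_{g'}$ to $BG$. Then attach a $2$-cell imposing its equation \eqref{eqn:negligible}, with $g'$ and the $g_j$ replaced by $t_{g'}$ and $t_{g_j}$. Call the result $L$. In the cellular complex of the pair $(L,BG)$, this cell has boundary $\pm r\,t_{g'}$. So $\bbR^L\to\bbR^{BG}$ is a quasi-isomorphism. Since $\Map(K,\YY(M))\simeq\Map_{\mathcal{C}}(\AAA(M),\bbR^K)$, the restriction
\begin{equation}
\Map(L,\YY(M))\longrightarrow\Map(BG,\YY(M))
\end{equation}
is an equivalence. The equations have the two solutions $t_{g'}=g'$ and $t_{g'}=e$ in $G$, which define two retractions $L\to BG$. Their composites with $\tau$ agree on $BG$ and are therefore homotopic. Restricting to $t_g$ proves the claim.
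\sk

By locality there is a small category $\II$ with a functor $\II\to\DD(M)$ such that $\YY(M)\to\holim_\II\YY(U)$ is an equivalence. For (L1) take $\II=\DD(M)$. For (L2) take a good cover of $M$ and let $\II$ be the category of tuples of indices with non-empty intersection, using $\YY(\emptyset)\simeq\ast$.

Choose a lift of every $U\in\DD(M)$ to the universal cover of $M$. Comparing lifts gives integers $c(U\subseteq V)$, additive under composition, and hence a map $c:N\II\to B\bbZ\simeq S^1$. For a suitable choice of sign, the flat connection in question is $x_g=(0,g^{c(U\subseteq V)})\in\cX$. Its restriction to $U$ is trivialized by the gauge transformation $(g^{c(W\subseteq U)})_W$. The trivializations for $U\subseteq V$ differ by the constant $g^{c(U\subseteq V)}$. Thus the image of $x_g$ in $\holim_\II N\GG^\ext(U)$ is isomorphic to the image of
\begin{equation}
\big(N\II\stackrel{c}{\longrightarrow}S^1\stackrel{g}{\longrightarrow}BG\big)\ \in\ \Map(N\II,BG)\simeq\holim_\II BG~.
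\end{equation}
By naturality of \eqref{eqn:derivedpairing}, the map $\Map(N\II,BG)\to\holim_\II\YY(U)$ factors through composition with $\tau$. As $\tau\circ g\circ c$ is null-homotopic, $x_g$ and $x_e$ have the same image in $\pi_0\holim_\II\YY(U)\cong\pi_0\YY(M)$.
\end{proof}

\subsection{Polynomial observables}

Suppose that $G=\bbG(\bbR)$ is the group of real points of a linear algebraic group $\bbG$. All compact Lie groups are of this form, and so are all connected and simply connected nilpotent groups, for which $\bbG$ is unipotent. In this subsection Hopf algebroids and their homotopy colimits are taken in commutative algebras without topology.
\sk

Let $\Pi(M)$ be the groupoid whose objects are the points of $M$ and which is generated by the smooth paths $\gamma:[a,b]\to M$, subject to $\gamma=\gamma\vert_{[t,b]}\circ\gamma\vert_{[a,t]}$ for $a<t<b$. Regarding a group as a groupoid with one object, define the Hopf algebroid $\WW(M)$ by
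\begin{equation}\label{eqn:W}
\WW(M)[R]:=\Fun\big(\Pi(M),\bbG(R)\big)~.
\end{equation}
Each degree of the nerve of this groupoid is a limit of products of copies of $\bbG(R)$, so it is corepresentable. Put $\WW^\ext(M):=\hocolim_{U\in\DD(M)}\WW(U)$.

\begin{propo}\label{propo:algebraic}
The functor $\WW^\ext$ satisfies (L1) and (L2) with respect to the Bousfield-Kan formula and cosimplicial homotopy equivalences. Holonomy defines natural fully faithful functors $\GG^\ext(M)\to\WW^\ext(M)[\bbR]$.
\end{propo}
\begin{proof}
By subdivision of paths, the objects of \eqref{eqn:W} form a sheaf in $M$. Its morphisms are given by arbitrary maps $M\to\bbG(R)$. Such maps form a sheaf too, and every \v{C}ech $1$-cocycle of them is a coboundary, as one sees point by point. Hence \eqref{eqn:W} is a stack. By Lemma \ref{lem:basis}, $\WW$ satisfies both conditions and $\WW^\ext\to\WW$ is a natural weak equivalence. This proves the first claim.

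Suppose that a map $h:U\to G$ satisfies $h(z)=\hol_\gamma(A')\,h(y)\,\hol_\gamma(A)^{-1}$ for all paths $\gamma$ from $y$ to $z$. Radial paths show that $h$ is smooth, and differentiation gives $A'=h\cdot A$. So $\GG(U)\to\WW(U)[\bbR]$ is fully faithful. This property passes to homotopy limits.
\end{proof}

To finish the proof of Theorem \ref{theo:qis}, we use the simplicial model structure on commutative cosimplicial algebras of \cite[Theorem 2.1.2]{Toen}. Its weak equivalences are the quasi-isomorphisms, its fibrations are the surjections, and its cotensors are $(B^K)^n=\prod_{K_n}B^n$. For a constant algebra $R$, the simplicial mapping space from $B$ to $R$ is the simplicial set $\Hom(B,R)$ used above. In particular $\WW(M)$ is the tensor $N\Pi(M)\otimes\cO(N\bbG)$, where $\cO$ denotes polynomial functions.
\sk

We claim that $\cO(N\bbG)$ is cofibrant if $\bbG$ is unipotent, cf.\ \cite{Toen}. Let $C$ and $Z$ be the simplicial affine spaces whose $n$-simplices are the normalized $1$-cochains and the normalized $2$-cocycles on $\Delta^n$. Morphisms $\cO(C)\to B$ and $\cO(Z)\to B$ are normalized $1$-cochains and $2$-cocycles of $B$. A surjective quasi-isomorphism has acyclic kernel, so the coboundary $C\to Z$ induces a cofibration $\cO(Z)\to\cO(C)$. A non-trivial unipotent group $\bbG$ is a central extension of a unipotent group $\bbG'$ by the additive group, given by a normalized polynomial $2$-cocycle. This cocycle defines a map $N\bbG'\to Z$ with $N\bbG\cong N\bbG'\times_ZC$. So $\cO(N\bbG')\to\cO(N\bbG)$ is a pushout of a cofibration, and the claim follows by induction on the dimension.
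\sk

It follows that all $\WW(M)$ are cofibrant. In a simplicial model category, the Bousfield-Kan formula applied to a diagram of cofibrant objects yields a cofibrant object and computes the derived colimit \cite[Chapter 18]{Hirschhorn}. Thus all $\WW^\ext(M)$ are cofibrant, and the homotopy colimits in Proposition \ref{propo:algebraic} are colimits in $\mathcal{C}$. Moreover, $\Map_{\mathcal{C}}(\WW^\ext(M),\bbR)$ is the nerve of $\WW^\ext(M)[\bbR]$. A fully faithful functor is injective on isomorphism classes. Hence $\WW^\ext$ is a separating system which satisfies (L1) and (L2). This completes the proof of Theorem \ref{theo:qis}.

\appendix

\section{\label{app:smooth}Smooth functions on diffeological spaces}

We construct colimits of smooth algebras and prove Proposition \ref{propo:tools}.

\subsection{Colimits}

\begin{lem}\label{lem:colim}
Let $(B_i)$ be a small diagram of smooth algebras and $X:=\lim\Spec B_i$. The closed subalgebra $B\subseteq C^\infty(X)$ generated by the images of the $B_i$ is the colimit of the diagram, and $\Spec B\cong X$.
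\end{lem}
\begin{proof}
By the definitions, morphisms $B_i\to C^\infty(Y)$ are the same as smooth maps $Y\to\Spec B_i$. So a compatible family of morphisms $B_i\to R\subseteq C^\infty(Y)$ gives a smooth map $u:Y\to X$. The pull-back $u^\ast$ maps the generators of $B$ into $R$, and hence all of $B$. It is the only continuous extension of the given family. Taking $R=C^\infty(S)$ shows that $\Spec B$ and $X$ have the same plots.
\end{proof}

\subsection{Generators and reflexivity}

We use two facts from \cite[Chapter I]{KM}. A map from a manifold to a complete locally convex space $E$ is smooth if and only if its composites with all continuous linear functionals are smooth. These maps are the plots of $E$. If $E$ is a Fr\'echet space, then any $f\in C^\infty(E)$ has continuous iterated directional derivatives $\dd^lf:E^{l+1}\to\bbR$, for all $l\geq0$.
\sk

A compact subset of a manifold is covered by finitely many closed coordinate balls. When approximating along a plot $p:S\to X$, we may therefore assume that $S$ is a finite disjoint union of Euclidean spaces, or of tori.

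\begin{lem}\label{lem:linear}
Let $E$ be a complete locally convex space and $\Lambda\subseteq E'$ a subspace which separates points. For every plot $p:S\to E$, compact $K\subseteq S$ and $r\geq0$, there are finite rank operators $T_n\in\Lambda\otimes E$ such that $T_n\circ p\to p$ and $f\circ T_n\circ p\to f\circ p$ in $C^r$ on $K$, for all $f\in C^\infty(E)$. In particular, $\Lambda$ generates $E$.
\end{lem}
\begin{proof}
Assume that $S$ is a union of tori. The Fourier coefficients of $p$ decrease rapidly in every seminorm of $E$. So pairing with $p$ is a continuous linear map $L:H^{-s}(S)\to E$ on every Sobolev space. For large $s$, the map $t\mapsto\delta_t\in H^{-s}(S)$ is of class $C^r$. Passing to the separable Hilbert space $H:=H^{-s}(S)/\ker L$, we obtain $p=L\circ\tilde p$ with $L:H\to E$ injective and $\tilde p:S\to H$ of class $C^r$.

The functionals $\ell\circ L$, for $\ell\in\Lambda$, separate the points of $H$, so they are dense in $H'$. Hence $H$ has an orthonormal basis $(e_i)$ whose coordinate functionals are of the form $\ell_i\circ L$. Put $T_n:=\sum_{i\leq n}\ell_i(-)\,Le_i$. Then $T_nL=LP_n$, where the orthogonal projections $P_n$ converge to the identity uniformly on compact sets. Thus $P_n\circ\tilde p\to\tilde p$ in $C^r$. Both convergence statements follow, the second by the chain rule for $f\circ L$. Finally, $f\circ T_n$ is a smooth function of $\ell_1,\dots,\ell_n$.
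\end{proof}

\begin{lem}\label{lem:power}
For any set $I$, the projections generate $G^I$.
\end{lem}
The proof uses Proposition \ref{propo:tools}(a), so we first treat the parts of that proposition which do not depend on this lemma.

\begin{proof}[Proof of Proposition \ref{propo:tools}(a), (b), (d) and (e)]
A smooth function on $X\times X'$ defines a smooth map $\check f:X\to E:=C^\infty(X')$. Given a plot $(p,p')$ of $X\times X'$, apply Lemma \ref{lem:linear} to $\check f\circ p$ with $\Lambda=E'$. The functions $T_n\circ\check f$ lie in $C^\infty(X)\otimes C^\infty(X')$ and approximate the given function along $p\times p'$, hence along $(p,p')$. This proves (a). Part (b) is Lemma \ref{lem:linear} for the span of the point evaluations.

For (d), embed $Q'$ as a closed submanifold of $\bbR^d$, so that $TQ'$ is closed in $\bbR^{2d}$. The components of the derivative are limits in $C^\infty(Y)$ of difference quotients, which lie in $R$. For (e), compactness gives finitely many $b_i\in R$ such that $\sum_i(b_i-b_i(x))^2$ is bounded below by a positive constant on $p(K)$. Compose this sum with a bump function.
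\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:power}]
For finite $I$ the lemma follows from (a). Let next $I=\bbN$, let $f\in C^\infty(G^\bbN)$, and let $p=(p_i)$ be a plot on a finite union $S$ of Euclidean spaces. Its image meets finitely many cosets of $G_0^\bbN$. These are separated by idempotent functions of finitely many coordinates, so we may treat them one at a time. After a translation, $p$ takes values in $G_0^\bbN$.

Each $p_i$ is smoothly homotopic to the constant map $e$. So for $i\geq2$ there are smooth maps $P_i:\bbR\times S\to G_0$ with $P_i(s,-)=p_i$ for $s\leq1/i$ and $P_i(s,-)=e$ for $s\geq1/(i-1)$. Put $P_1(s,-):=p_1$. Then $P=(P_i)$ is a plot with
\begin{equation}
P(0,-)=p~,\qquad P(1/n,-)=(p_1,\dots,p_n,e,e,\dots)~.
\end{equation}
Since $f\circ P$ is smooth, the functions $f(g_1,\dots,g_n,e,e,\dots)$ converge to $f$ along $p$, with all derivatives.

Now let $I$ be arbitrary, $p$ a plot of $G^I$, and $K'$ a compact neighbourhood of a given compact set in its domain. Choose a smooth map $\lambda:G\to\g$ with $\exp\circ\lambda=\id$ on a neighbourhood $O$ of $e$. The space of continuous maps $K'\to G$ is separable and metrizable. So there are a countable set $J\subseteq I$ and a map $j:I\to J$ such that $p_{j(i)}^{-1}\,p_i$ maps $K'$ into $O$ for all $i$. Consider the smooth maps
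\begin{align}
\alpha&:G^I\to G^J\times\g^I~,&\alpha(g)&:=\big(g\vert_J,(\lambda(g_{j(i)}^{-1}g_i))_i\big)~,\\
\beta&:G^J\times\g^I\to G^I~,&\beta(g,\xi)&:=(g_{j(i)}\exp\xi_i)_i~.
\end{align}
Let $R$ be the closed subalgebra generated by the projections. The map $\alpha$ is $R$-regular by the countable case, Lemma \ref{lem:linear} and (a). So for any $f\in C^\infty(G^I)$ the function $f\circ\beta\circ\alpha$ lies in $R$. It agrees with $f$ on $p(K')$. Hence $f\in R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propo:tools}(c) and (f)]
For contractible $U$, choose a smooth family of paths $\gamma_y$ from a point $y_0$ to $y\in U$. The smooth map
\begin{equation}\label{eqn:retract}
C^\infty(U,G)\longrightarrow G\times\Omega^1(U,\g)~,\qquad h\longmapsto\big(h(y_0),-\dd h\,h^{-1}\big)
\end{equation}
has the smooth left inverse $(g,A)\mapsto(y\mapsto\hol_{\gamma_y}(A)\,g)$. Let $R$ be the closed subalgebra generated by the evaluations on $\prod_{i\in I}C^\infty(U_i,G)$. The product of the maps \eqref{eqn:retract} takes values in $G^I\times\prod_i\Omega^1(U_i,\g)$. It is $R$-regular by (a), (d) and Lemmas \ref{lem:linear} and \ref{lem:power}. Since it has a smooth left inverse, the identity is $R$-regular. This proves (c).

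To see that a space $X$ is reflexive, it is enough to find an injective smooth left inverse of $X\to\Spec C^\infty(X)$. Let $E$ be a complete locally convex space. A continuous character of $C^\infty(E)$ restricts to a linear functional on $E'$ which is continuous for uniform convergence on compact subsets of $E$. By the Mackey-Arens theorem it is evaluation at a point of $E$. The resulting map $\Spec C^\infty(E)\to E$ is smooth, because its composites with $E'$ are. It is injective by Lemma \ref{lem:linear}. So $E$ is reflexive.

For a closed embedding $G\subseteq\bbR^d$, the induced map $\Spec C^\infty(G)\to\bbR^d$ is smooth and injective. Its image lies in the common zero set of the functions vanishing on $G$, which is $G$. So $G$ is reflexive. Finite products of reflexive spaces are reflexive by (a), and retracts of reflexive spaces are reflexive by naturality. Now (f) follows from \eqref{eqn:retract}.
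\end{proof}

\section{\label{app:hocolim}Homotopy limits and colimits}

We collect standard facts in the form in which we use them.

\subsection{Homotopy limits of groupoids}

Let $i\mapsto\SSS_i$ be a contravariant diagram of groupoids on a small category $\II$. An object of $\holim\SSS_i$ consists of objects $x_i\in\SSS_i$ and, for each $f:i\to j$, an isomorphism $\alpha_f:x_i\to f^\ast x_j$, such that $\alpha_{f'f}=f^\ast\alpha_{f'}\circ\alpha_f$. A morphism is a family of morphisms $x_i\to x_i'$ which commutes with the $\alpha_f$. The nerve of this groupoid is the Bousfield-Kan homotopy limit of the nerves. The construction preserves objectwise equivalences and objectwise fully faithful functors. A presheaf of groupoids $\SSS$ is a stack if and only if it is a homotopy sheaf, meaning that
\begin{equation}
\SSS(V)\longrightarrow\holim_{[n]\in\Delta}\prod_{i_0,\dots,i_n}\SSS(V_{i_0\cdots i_n})
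\end{equation}
is an equivalence for all open covers. See \cite{Hollander} for these facts.

\begin{lem}\label{lem:basis}
If a presheaf of groupoids $\SSS$ on $M$ is a stack, then $\SSS(M)\to\holim_{U\in\DD(M)}\SSS(U)$ is an equivalence.
\end{lem}
\begin{proof}
The sets in $\DD(M)$ form a basis of the topology, and morphisms in a stack form sheaves. So the functor is fully faithful. Given an object $(x_U,\alpha_{U\subseteq V})$, the isomorphisms $\alpha_{W\subseteq V}\circ\alpha_{W\subseteq U}^{-1}$, for $W\subseteq U\cap V$, are compatible with restriction. They glue to isomorphisms $x_U\vert_{U\cap V}\to x_V\vert_{U\cap V}$. These satisfy the cocycle condition and equal $\alpha_{U\subseteq V}$ when $U\subseteq V$. The object obtained by descent is the required preimage.
\end{proof}

\subsection{Homotopy colimits of Hopf algebroids}

The following applies both to smooth algebras and to algebras without topology. Let $i\mapsto B_i$ be a covariant diagram of Hopf algebroids. The set of $n$-simplices in the nerve of $\holim B_i[R]$ is a limit of sets $\Hom(B_i^l,R)$, over a diagram whose shape does not depend on $R$. It is therefore corepresented by the corresponding colimit of the algebras $B_i^l$. These colimits form a Hopf algebroid $\hocolim B_i$ with
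\begin{equation}
(\hocolim B_i)[R]=\holim B_i[R]~.
\end{equation}
This is the Bousfield-Kan homotopy colimit for the standard simplicial enrichment of cosimplicial objects. It preserves objectwise weak equivalences, by the corresponding fact for groupoids.

\begin{lem}\label{lem:yoneda}
A morphism $B\to B'$ of Hopf algebroids is a weak equivalence if and only if it is a cosimplicial homotopy equivalence.
\end{lem}
\begin{proof}
A cosimplicial homotopy equivalence induces homotopy equivalences of nerves, and hence equivalences $\Phi:B'[R]\to B[R]$. Conversely, suppose that all these functors are equivalences. For $R=B^0$, choose an object $y\in B'[B^0]$ and an isomorphism from $\Phi(y)$ to the universal object $\id\in B[B^0]$. Pushing forward along $x:B^0\to R$ gives, for every object $x\in B[R]$, an object $\Psi(x)$ and an isomorphism $\Phi\Psi(x)\cong x$, naturally in $R$. Since $\Phi$ is fully faithful, these data extend uniquely to an adjoint equivalence, which is again natural in $R$. The nerves of its unit and counit are simplicial homotopies. By the Yoneda lemma, $\Psi$ and these homotopies are induced by morphisms of algebras.
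\end{proof}

\begin{thebibliography}{BPSW21}

\bibitem[AI92]{AI}
A.~Ashtekar and C.~J.~Isham,
``Representations of the holonomy algebras of gravity and non-Abelian gauge theories,''
Class.\ Quant.\ Grav.\ {\bf 9} (1992) 1433 [arXiv:hep-th/9202053].

\bibitem[AL93]{AL}
A.~Ashtekar and J.~Lewandowski,
``Completeness of Wilson loop functionals on the moduli space of $SL(2,\bbC)$ and $SU(1,1)$-connections,''
Class.\ Quant.\ Grav.\ {\bf 10} (1993) L69 [arXiv:gr-qc/9304044].

\bibitem[Bar91]{Barrett}
J.~W.~Barrett,
``Holonomy and path structures in general relativity and Yang-Mills theory,''
Int.\ J.\ Theor.\ Phys.\ {\bf 30} (1991) 1171.

\bibitem[BBSS19]{BBSS}
C.~Becker, M.~Benini, A.~Schenkel and R.~J.~Szabo,
``Cheeger-Simons differential characters with compact support and Pontryagin duality,''
Commun.\ Anal.\ Geom.\ {\bf 27} (2019) 1473 [arXiv:1511.00324].

\bibitem[BPSW21]{BPSW}
M.~Benini, M.~Perin, A.~Schenkel and L.~Woike,
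``Categorification of algebraic quantum field theories,''
Lett.\ Math.\ Phys.\ {\bf 111} (2021) 35 [arXiv:2003.13713].

\bibitem[BS19]{BS19}
M.~Benini and A.~Schenkel,
``Higher structures in algebraic quantum field theory,''
Fortsch.\ Phys.\ {\bf 67} (2019) 1910015 [arXiv:1903.02878].

\bibitem[BSS18]{BSS18}
M.~Benini, A.~Schenkel and U.~Schreiber,
``The stack of Yang-Mills fields on Lorentzian manifolds,''
Commun.\ Math.\ Phys.\ {\bf 359} (2018) 765 [arXiv:1704.01378].

\bibitem[BSS15]{BSS15}
M.~Benini, A.~Schenkel and R.~J.~Szabo,
``Homotopy colimits and global observables in Abelian gauge theory,''
Lett.\ Math.\ Phys.\ {\bf 105} (2015) 1193 [arXiv:1503.08839].

\bibitem[BSW19]{BSW}
M.~Benini, A.~Schenkel and L.~Woike,
``Homotopy theory of algebraic quantum field theories,''
Lett.\ Math.\ Phys.\ {\bf 109} (2019) 1487 [arXiv:1805.08795].

\bibitem[Bou89]{Bourbaki}
N.~Bourbaki,
``Lie Groups and Lie Algebras, Chapters 1--3,''
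Springer, Berlin (1989).

\bibitem[Bou75]{Bousfield}
A.~K.~Bousfield,
``The localization of spaces with respect to homology,''
Topology {\bf 14} (1975) 133.

\bibitem[BDLR18]{BDLR}
C.~Brouder, N.~V.~Dang, C.~Laurent-Gengoux and K.~Rejzner,
``Properties of field functionals and characterization of local functionals,''
J.\ Math.\ Phys.\ {\bf 59} (2018) 023508.

\bibitem[DOS89]{FOS}
E.~Dror Farjoun, K.~Orr and S.~Shelah,
``Bousfield localization as an algebraic closure of groups,''
Israel J.\ Math.\ {\bf 66} (1989) 143.

\bibitem[HLZ03]{HLZ}
F.~R.~Harvey, H.~B.~Lawson, Jr.\ and J.~Zweck,
``The de Rham-Federer theory of differential characters and character duality,''
Amer.\ J.\ Math.\ {\bf 125} (2003) 791 [arXiv:math/0512251].

\bibitem[Hir03]{Hirschhorn}
P.~S.~Hirschhorn,
``Model Categories and Their Localizations,''
American Mathematical Society, Providence (2003).

\bibitem[Hoc65]{Hochschild}
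G.~Hochschild,
``The Structure of Lie Groups,''
Holden-Day, San Francisco (1965).

\bibitem[Hol08]{Hollander}
S.~Hollander,
``A homotopy theory for stacks,''
Israel J.\ Math.\ {\bf 163} (2008) 93 [arXiv:math/0110247].

\bibitem[Igl13]{IZ}
P.~Iglesias-Zemmour,
``Diffeology,''
American Mathematical Society, Providence (2013).

\bibitem[Jor82]{Joris}
H.~Joris,
``Une $C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions,''
Arch.\ Math.\ {\bf 39} (1982) 269.

\bibitem[KM97]{KM}
A.~Kriegl and P.~W.~Michor,
``The Convenient Setting of Global Analysis,''
American Mathematical Society, Providence (1997).

\bibitem[L\'ev04]{Levy}
T.~L\'evy,
``Wilson loops in the light of spin networks,''
J.\ Geom.\ Phys.\ {\bf 52} (2004) 382 [arXiv:math-ph/0306059].

\bibitem[Nac49]{Nachbin}
L.~Nachbin,
``Sur les alg\`ebres denses de fonctions diff\'erentiables sur une vari\'et\'e,''
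C.\ R.\ Acad.\ Sci.\ Paris {\bf 228} (1949) 1549.

\bibitem[Sen94]{Sengupta}
A.~Sengupta,
``Gauge invariant functions of connections,''
Proc.\ Amer.\ Math.\ Soc.\ {\bf 121} (1994) 897.

\bibitem[To\"e06]{Toen}
B.~To\"en,
``Champs affines,''
Selecta Math.\ {\bf 12} (2006) 39 [arXiv:math/0012219].

\end{thebibliography}
\end{document}
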